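\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\A}{\mathsf A}
\newcommand{\B}{\mathsf B}
\newcommand{\e}{\mathbf e}
\newcommand{\ex}[1]{\medskip\noindent\textbf{#1.}\ }

\begin{document}
\title{Newton interpolation and $q$-analogues of Ramanujan $1/\pi^k$-formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 33D15. Secondary: 11B65, 41A05}
\keywords{Basic hypergeometric series, Newton interpolation, $q$-analogues, $1/\pi$-series, mock theta function}

\begin{abstract}
Au has obtained twenty-one $q$-analogues of Ramanujan-type $1/\pi^k$-formulas from Wilf--Zeilberger seeds. We show that all of them, with their free parameters, come from the Newton interpolation series of a single infinite product. The proof uses no certificate and can be checked by hand.
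\end{abstract}
\maketitle

\section{Introduction}

Ramanujan's series for $1/\pi$ have only a few known relatives for higher powers of $\pi$. There are Guillera's series for $1/\pi^2$ \cite{Gui1}, the series of Cullen and Zhao for $1/\pi^4$, and Gourevich's
\[
\sum_{n\ge0}\frac1{2^{6n}}\frac{(\frac12)_n^7}{(1)_n^7}(6n+1)(28n^2+8n+1)=\frac{32}{\pi^3}.
\]
The last three were proved by Au \cite{Au1}. After $q$-analogues of several simpler formulas had been found \cite{GL,GZ,Gui2,CC1,CC2}, Au \cite{Au2} gave a list of twenty-one, which includes these three.

Here is the $q$-analogue of Gourevich's formula. Let $0<q<1$, $(a;q)_\infty=\prod_{j\ge0}(1-aq^j)$, and $(a;q)_k=(a;q)_\infty/(aq^k;q)_\infty$ for $k\in\mathbb Z$. Several arguments, or a sign $\pm$, indicate a product. Then
\begin{equation}\label{gour}
\sum_{n\ge0}\frac{a^nq^{2n^2}P_n\,(qw^\pm,qz^\pm,qaw^\pm,qaz^\pm;q^2)_n\,(q^4a^2;q^4)_{2n}}
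{(1+h)(1-q^2h)\,(q^4,q^4a^2,q^4aw^\pm z^\pm;q^4)_n\,(q^2a;q^2)_{2n}^2}
=\frac{(qaw^\pm,qaz^\pm;q^2)_\infty}{(q^2a;q^2)_\infty^2(q^4aw^\pm z^\pm;q^4)_\infty},
\end{equation}
where $h=aq^{4n}$, $\alpha=(1+a)q^{2n+1}$, $W=w+1/w$, $Z=z+1/z$ and
\[
P_n=(1+h)\bigl[(1-q^2h)(1-q^2h^3)+q^2h^2WZ+h\alpha^2\bigr]-h\alpha(1+q^2h^2)(W+Z).
\]
Gourevich's series corresponds to $a=w=z=1$ and $q\to1$. The main result of \cite{Au2} is the list as a whole, and we prove all of it, keeping its numbering.

\begin{theorem}[Au]\label{main}
The identities I--XXI of Section 3 hold, together with their extensions by free parameters.
\end{theorem}

The proof in \cite{Au2} draws on ten Wilf--Zeilberger (WZ) seeds. Each example has its own WZ-pair, found by computer. The sum is then evaluated by one of several arguments: a singular limit, a terminating case, double periodicity, or a splitting of the range. The later work on such series that we know of \cite{Cam,HM,Sha} also relies on WZ-pairs or computed recurrences.

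We instead interpolate the function
\[
\frac{(t_3w^\pm,t_4w^\pm;p)_\infty}{(s_1w^\pm,s_2w^\pm;p)_\infty},\qquad t_3t_4=ps_1s_2,
\]
by rational functions of $w+1/w$. The coefficients are products, by a short induction. The error vanishes to high order, by a count of degrees. The examples differ only in their parameters and in the order in which nodes and poles are added. Their long polynomials appear as sums of at most four products.

The ingredients have a history. Rational Newton interpolation is classical, and was applied to $q$-series by Fu and Lascoux \cite{FL}. Expansions in rational bases of the kind used here are studied by Schlosser \cite{Sch}, following Ismail, and in \cite{AS}. Lemma \ref{dd} is Jackson's ${}_8\phi_7$ sum \cite[(2.6.2)]{GR} written as a divided difference; we include a proof. The closest earlier work is that of Chen and Chu \cite{CC1,CC2}, who derive $q$-analogues of $\pi$-formulas by Carlitz inversion of the $q$-Saalsch\"utz and Jackson sums. The idea that such series are dual to Jackson's sum is theirs. We claim no novelty for the limiting case in Section 2.4, which overlaps with their results and with \cite{CZ,GZ}. The continuation argument in Section 2.3 is Ismail's \cite{Ism}. What we add is one expansion, with a short proof, that reaches the whole of Au's list.

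Section 2 proves this expansion, and Section 3 specializes it. The eighteen modular examples require no outside identity. Formulas of Heine and Ramanujan are quoted at the very end, as in \cite{Au2}, only to rewrite two right-hand sides.

\section{Interpolation along lattice paths}

\subsection{Definitions and statement}
Fix $0<p<1$. From now on $(a)_k=(a;p)_k$, $W=w+1/w$ and $L(a)=(1-aw)(1-a/w)$. Let
\[
t_1t_2t_3t_4=p^2s_1s_2 .
\]
At a point $v=(n_1,\dots,n_4;m_1,m_2)\in\mathbb Z^6$ put $T_i=t_ip^{n_i}$, $S_j=s_jp^{m_j}$, $M=m_1+m_2$ and
\begin{align*}
G(v)&=(-1)^Ms_1^{m_2}s_2^{m_1}p^{m_1m_2}\prod_it_i^{-n_i}p^{-\binom{n_i}2}(ps_1/t_i)_{m_1-n_i}(ps_2/t_i)_{m_2-n_i},\\
V(v)&=G(v)\,\frac{(ps_1s_2)_M\prod_i(t_iw^\pm)_{n_i}}{\prod_{i<k}(t_it_k)_{n_i+n_k}\prod_j(ps_jw^\pm)_{m_j}} .
\end{align*}
The \emph{step} $[i,j]$ raises $n_i$ and $m_j$ by one. With $j'=3-j$, let
\[
r_{ij}=\frac{(1-T_iS_j)L(S_{j'})}{(1-S_{j'}/T_i)(1-S_1S_2)}\prod_{\substack{k<l\\k,l\ne i}}\Bigl(1-\frac{T_kT_l}p\Bigr),\qquad
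\lambda_{ij}=\frac{(1-pS_1S_2)L(T_i)}{(1-T_i/S_{j'})L(pS_j)}\prod_{k\ne i}\frac{1-pS_j/T_k}{1-T_iT_k}.
\]
The step multiplies $V$ by $\lambda_{ij}$. We define its \emph{weight} to be $Vr_{ij}$, evaluated at its starting point. An infinite path of steps from $0$ is \emph{admissible} if it is eventually periodic and its displacement $(\nu_1,\dots,\nu_4;\mu_1,\mu_2)$ over a period satisfies
\[
\nu_i\le\mu_j\ \text{ for all }i,j,\qquad \delta:=\mu_1\mu_2-\tfrac12\textstyle\sum_i\nu_i^2>0 .
\]

\begin{theorem}\label{path}
As a meromorphic function of the parameters, the total weight of an admissible path is
\begin{align*}
\textup{(a)}\quad&\Pi_a=\frac{(t_3w^\pm,t_4w^\pm,s_1t_1,s_1t_2,s_2t_1,s_2t_2)_\infty}{(ps_1w^\pm,ps_2w^\pm,t_1t_3,t_1t_4,t_2t_3,t_2t_4)_\infty}&&\text{if }t_1t_2=p,\\
\textup{(b)}\quad&\Pi_b=\frac{\prod_i(s_1t_i,ps_2/t_i)_\infty}{(ps_1^2,ps_2/s_1)_\infty\prod_{i<k}(t_it_k)_\infty}&&\text{if }w=s_1 .
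\end{align*}
\end{theorem}

We first settle convergence. The two factors in the denominator of $r_{ij}$ merely shorten two symbols of $V$ by one. A weight is therefore a monomial, times a bounded factor, times a fixed number of symbols whose lengths are bounded below. In the $N$th period the monomial is $O(c^Np^{\delta N^2})$. So the series converges locally uniformly away from the poles of these symbols.

The same bound shows that the series converges uniformly, with holomorphic terms, near $\varepsilon=0$ after either of the following scalings.
\begin{itemize}
\item[(S1)] Multiply $t_3,t_4,s_1,s_2$ by $\varepsilon$. The monomial gains $\varepsilon^{n_1+n_2}$, and every symbol is regular at $0$.
\item[(S2)] Multiply one $t_i$ and one $s_j$ by $\varepsilon$. The only singular symbol occurs in the combination $\varepsilon^k(ps_{j'}/\varepsilon t_i)_k$, which is regular at $0$ and at most exponential in $k$.
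\end{itemize}

\subsection{A divided difference}
Let $t_1t_2=p$, and let the parameters be otherwise generic. Put $\ell_a(\xi)=1-a\xi+a^2$ and $\phi_a=\prod_{k\ge0}\ell_{ap^k}$, so that $\ell_a(W)=L(a)$. For $n_1+n_2\ge0$ define
\[
D_v=\frac{\phi_{t_1}\phi_{t_2}}{\phi_{T_1}\phi_{T_2}},\qquad F_v=\frac{\phi_{T_3}\phi_{T_4}}{D_v\,\phi_{S_1}\phi_{S_2}} .
\]
Raising $n_i$ divides $F_v$ by $\ell_{T_i}$, and raising $m_j$ multiplies it by $\ell_{S_j}$. Since $\ell_{1/a}=a^{-2}\ell_a$, the function $D_v$ is a polynomial of degree $n_1+n_2$. Its roots are $\xi_k=t_1p^k+1/(t_1p^k)$ for $-n_2\le k<n_1$. Write $\langle F\rangle$ for the sum of the residues of $F$ at the points $\xi_k$, $k\in\mathbb Z$. Let $\e_i$ be the unit vector that raises $n_i$.

\begin{lemma}\label{dd}
If $\sum n_i=M+1$ and $n_1+n_2\ge0$, then $\langle F_v\rangle=-K\,C(v)$, where
\[
C(v)=\frac{G(v)\,(ps_1s_2)_{M-1}}{\prod_{i<k}(t_it_k)_{n_i+n_k-1}},\qquad
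K=\frac{(t_1t_3,t_1t_4,t_2t_3,t_2t_4)_\infty}{(s_1t_1,s_1t_2,s_2t_1,s_2t_2)_\infty}.
\]
\end{lemma}

\begin{proof}
Raising $n_i$, respectively $m_j$, multiplies $C$ by
\begin{equation}\label{rules}
\frac{T_i}{(T_i-S_1)(T_i-S_2)\prod_{k\ne i}(1-T_iT_k/p)},\qquad\text{respectively}\qquad -S_{j'}(1-S_1S_2)\prod_i\Bigl(1-\frac{pS_j}{T_i}\Bigr).
\end{equation}
We use induction on $n_1+n_2$. If it is $0$, both sides vanish, because $1/(p)_{-1}=0$.

If it is $1$, write $T_1=p\eta$ and $T_2=p/\eta$, and note that $T_3T_4=pS_1S_2$. There is a single residue, at $\eta+1/\eta$. At $v=\e_1$ both sides equal $-t_1^{-1}(t_3t_1^\pm,t_4t_1^\pm)_\infty/(s_1t_1^\pm,s_2t_1^\pm)_\infty$. Every other point is reached by the steps $[3,j]$, $[4,j]$, the move $\e_1-\e_2$, and their inverses. Under $[3,1]$ and under $\e_1-\e_2$ the residue is multiplied by
\[
\frac{(1-S_1\eta)(1-S_1/\eta)}{(1-T_3\eta)(1-T_3/\eta)}\qquad\text{and}\qquad
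\frac1{p\eta^2}\prod_{k=3,4}\frac{1-T_k/p\eta}{1-T_k\eta}\prod_{j=1,2}\frac{1-S_j\eta}{1-S_j/p\eta}.
\]
By \eqref{rules}, so is $C$. The other three steps follow by symmetry.

For the induction step, take $v$ with $\sum n_i=M-1$ and $n_1+n_2\ge0$, so that $T_1T_2T_3T_4=pS_1S_2$. Sum over the cyclic permutations $(i,k,l)$ of $(1,2,3)$. The linear relation $\sum(T_k-T_l)(1-T_kT_l)\ell_{T_i}=0$ gives
\[
\sum(T_k-T_l)(1-T_kT_l)\langle F_{v+\e_k+\e_l}\rangle=0 .
\]
This determines the value at $v+\e_1+\e_2$ from two earlier values, so it suffices to check the same relation for $C$. Dividing it by $C(v+\e_1+\e_2+\e_3)\prod_{k<l\le3}(1-T_kT_l)$ and using \eqref{rules}, we must show that
\[
\sum(T_k-T_l)\frac{f(T_i)}{T_i}=0,\qquad f(X)=(X-S_1)(X-S_2)(1-XT_4/p).
\]
The polynomial $f(X)+(T_4/p)\prod_{i\le3}(X-T_i)$ has no cubic term and no constant term. Hence $f(T_i)/T_i$ is an affine function of $T_i$, and the sum vanishes.
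\end{proof}

\subsection{Newton's formula and the proof of Theorem \ref{path}}

\begin{proposition}\label{newton}
Let $t_1t_2=p$. If a finite path starts at a point with $\sum n_i=M$ and $n_1+n_2=0$, and ends at $v$, then its total weight is $\Pi_a\Theta(v)$, where
\[
\Theta(v)=\frac1{F_v(W)}\Bigl\langle\frac{F_v(\xi)}{W-\xi}\Bigr\rangle .
\]
\end{proposition}

\begin{proof}
At the starting point $\Theta=0$. We have
$\ell_T(W)\ell_S(\xi)-\ell_S(W)\ell_T(\xi)=(S-T)(1-ST)(W-\xi)$.
So the step $[i,j]$ from a point $v$ increases $\Theta$ by
\[
\frac{(S_j-T_i)(1-T_iS_j)\langle F_{v+\e_i}\rangle}{L(S_j)F_v(W)}
=\frac{K(T_i-S_j)(1-T_iS_j)\,C(v+\e_i)}{L(S_j)F_0(W)}\cdot\frac{\prod_k(t_kw^\pm)_{n_k}}{\prod_l(s_lw^\pm)_{m_l}} .
\]
By \eqref{rules} and $K\Pi_a=L(s_1)L(s_2)F_0(W)$, this is $V(v)r_{ij}/\Pi_a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{path}]
(a) Apply (S1). Then $F_v=\sum_k\varepsilon^kg_k/D_v$, where $g_k$ is a polynomial of degree at most $k$ and $g_0=1$. Now $(1-\Theta(v))F_v(W)$ is the sum of the residues of $F_v(\xi)/(\xi-W)$ at $W$ and at the roots of $D_v$. For $k<n_1+n_2$, the rational function $g_k/((\xi-W)D_v)$ is $O(\xi^{-2})$ at infinity, so its residues add up to zero. The partial sum ending at $v$ is therefore $\Pi_a+O(\varepsilon^{n_1+n_2})$.

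Along an admissible path $n_1+n_2\to\infty$, since $\nu_1=\nu_2=0$ would force $\nu_3=\nu_4=\mu_1=\mu_2$ and $\delta=0$. Thus the full sum and $\Pi_a$ have the same Taylor series in $\varepsilon$, and they are equal.

(b) Start with $w=s_1$ and $t_1t_2=p$. Then $\Pi_a=\Pi_b$, factor by factor. Put $N$ steps $[1,2]$ in front of the given path. They have weight zero, because $L(s_1)=0$. Each multiplies $V$ by
\[
\lambda_{12}=\frac{1-s_1T_1}{1-pS_2/s_1}\prod_{k\ne1}\frac{1-pS_2/T_k}{1-T_1T_k},
\]
and divides the value of $\Pi_b$ at the current parameters $(T,S)$ by the same number. Since $r_{ij}$ and $\lambda_{ij}$ depend only on the current parameters, (a) for the longer path is (b) for the given path with $(t_1,s_2)$ replaced by $(\varepsilon t_1,\varepsilon s_2)$, $\varepsilon=p^N$. By (S2), both sides of (b) are holomorphic at $\varepsilon=0$. So (b) holds for all $\varepsilon$, which removes the condition $t_1t_2=p$.
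\end{proof}

\subsection{List of blocks}
A block of consecutive steps has weight $V\cdot(r+\lambda r'+\lambda\lambda'r''+\cdots)$. We call the bracket its \emph{factor}. The double step $[1,1][2,2]$ has factor
\begin{multline}\label{two}
\frac{1-T_3T_4/p}{T_1-S_2}\biggl[\frac{T_1(1-T_1S_1)L(S_2)(1-T_2T_3/p)(1-T_2T_4/p)}{1-S_1S_2}\\
-\frac{S_2(1-T_2S_2)L(T_1)(1-pS_1/T_3)(1-pS_1/T_4)}{1-T_1T_2}\biggr].
\end{multline}
Put $\tau=T_1T_2$, $\sigma=S_1S_2$, $\alpha=T_1+T_2$, $\beta=S_1+S_2$ and $\gamma=\tau(T_3+T_4)/p$. As $T_3T_4=p^2\sigma/\tau$, this factor equals
\begin{equation}\label{Q}
\frac{(1-T_3T_4/p)\,Q}{(1-\tau)(1-\sigma)},\qquad
\begin{aligned}Q={}&(1-\tau\sigma)\bigl[(1-\tau)(1-\sigma)-\alpha\beta-\gamma W\bigr]\\&+(1-\tau)(\sigma\alpha W+\beta\gamma)+(1-\sigma)(\tau\beta W+\alpha\gamma).\end{aligned}
\end{equation}
The weights are symmetric in the four $t_i$, so any two of them may play the role of $t_1,t_2$, both here and in Theorem \ref{path}(a).

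Most examples need only a limiting case. Use the moves $\A_i=[i,2]$ and $\B_i=[i,1][4,2]$ for $i\le3$, and let $t_4,s_2\to0$ as in (S2). Write $s,S,m$ for $s_1,S_1,m_1$. Put $\nu=n_1+n_2+n_3$, $u=t_1t_2t_3/ps$ and $U=up^{\nu-m}$. These moves keep $n_4=m$ and $m_2=\nu$, and so
\begin{gather}
V=\frac{(-1)^{\nu+m}s^\nu u^mp^{m\nu-\binom{m+1}2}(u)_{\nu-m}}{(psw^\pm)_m\prod_{i<k\le3}(t_it_k)_{n_i+n_k}}\prod_{i\le3}t_i^{-n_i}p^{-\binom{n_i}2}(t_iw^\pm)_{n_i}(ps/t_i)_{m-n_i},\label{VB}\\
\Pi_a=\frac{(t_3w^\pm,st_1,st_2)_\infty}{(psw^\pm,t_1t_3,t_2t_3)_\infty},\qquad
\Pi_b=\frac{(st_1,st_2,st_3,u)_\infty}{(ps^2,t_1t_2,t_1t_3,t_2t_3)_\infty}.\label{PB}
\end{gather}
For the same reason as in (S2), we may further let $t_3\to0$ term by term. The values of $r$ and $\lambda$ become
\begin{align*}
\A_1:&\quad r=\frac{L(S)(1-T_2T_3/p)}{1-S/T_1},&\lambda&=\frac{(1-U)L(T_1)}{(1-T_1/S)(1-T_1T_2)(1-T_1T_3)},\\
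\B_1:&\quad r=(1-T_1S)(1-T_2T_3/p),&\lambda&=\frac{L(T_1)(T_2-pS)(T_3-pS)}{pL(pS)(1-T_1T_2)(1-T_1T_3)}.
\end{align*}
We shall use four blocks, whose factors are
\begin{equation}\label{blocks}
\begin{aligned}
\B_1:\quad&R_0=(1-T_1S)(1-T_2T_3/p),\\
\B_1\A_2:\quad&R_1=R_0+\frac{L(T_1)\,T_2(T_3-pS)}{p(1-T_1T_2)},\\
\B_1\B_3:\quad&R_2=R_0+\frac{L(T_1)(T_2-pS)(T_3-pS)(1-pT_3S)}{pL(pS)(1-T_1T_3)},\\
\B_1\A_2\B_3:\quad&R_3=R_1-\frac{S\,L(T_1)L(T_2)(T_3-pS)(1-pT_3S)(1-U)}{L(pS)(1-T_1T_2)(1-T_1T_3)(1-T_2T_3)}.
\end{aligned}
\end{equation}

\section{The twenty-one examples}

It remains to substitute. Throughout, $x=q^{2n}$, $y=q^{2n+1}$, and $V_n$ is the value of $V$ after $n$ blocks. Put $O_k=(q;q^2)_k$ and $E_k=(q^2;q^2)_k$. One prime replaces $q$ by $q^2$, two primes replace it by $q^3$, and an omitted subscript means $\infty$. Let
\begin{gather*}
H(S)=(1+y)(1+S)(1+yS)-8yS,\qquad \omega(q)=\sum_{k\ge0}q^{2k(k+1)}/O_{k+1}^2,\\
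J=(1+y)\bigl[(1-x^3)(1-x^3y^2)+x^2y(1+6x+x^2)\bigr]-4xy(1+x)(1+x^3y).
\end{gather*}
With all free parameters set to zero, the identities read $\sum_{n\ge0}c_nR=\text{sum}$, as follows. Au's polynomials result from putting $R$ over a common denominator.

{\small
\[
\renewcommand{\arraystretch}{1.9}
\begin{array}{l|l|l|l}
&c_n&R&\text{sum}\\\hline
\mathrm{I}&(-1)^nq^{7n^2}\frac{O_n^2O_{3n}}{E'_nE'^2_{2n}}&1-x^4y-\frac{x^2y^3(1-x^2y)}{(1+y)^2(1+y^2)^2}&O/E'^2\\
\mathrm{II}&q^{2n^2}\frac{O_n^4}{E_n^2E_{2n}}&1-\frac{2xy}{1+y}&O^2/E^2\\
\mathrm{III}&q^{6n^2}\frac{O_n^6}{E_{2n}^3}&1-\frac{x^2y(2+3y+3y^2)}{(1+y)^3}&O^2/E^2\\
\mathrm{IV}&(-1)^nq^{3n^2}\frac{O_n^3}{E'^3_n}&1-x^2y&O/E'^2\\
\mathrm{V}&(-1)^nq^{3n^2}\frac{O_n^3O_{2n}}{E_nE_{2n}^2}&1-x^2y-\frac{xy(1-xy)}{(1+y)^2}&O^2/E^2\\
\mathrm{VI}&(-1)^nq^{2n^2}\frac{O_{2n}O'^2_n}{E'^2_nE'_{2n}}&1-x^3y+\frac{xy(1-xy)}{1+y^2}&O'^2/E'^2\\
\mathrm{VII}&(-1)^nq^{n^2}\frac{O_n^6}{E_n^4E_{2n}}&(1-x)(1-xy)+\frac{x(1-y)^2}{1+y}&O^4/E^4\\
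\mathrm{VIII}&(-1)^nq^{5n^2}\frac{O_n^{10}}{E_{2n}^5}&(1-x^2)(1-x^2y)+\frac{x^2(1-y)^2}{1+y}-\frac{x^2y(1-y)(1-y^3)}{(1+y)^5}&O^4/E^4\\
\mathrm{IX}&q^{2n^2}\frac{O_n^6O_{2n}}{E_n^2E_{2n}^3}&(1-x)(1-x^2y)+\frac{x(1-xy)(1-y^3)}{(1+y)^3}&O^4/E^4\\
\mathrm{X}&(-1)^nq^{5n^2}\frac{O_nO_{2n}^2O''_n}{E_{4n}E''^2_n}&1-x^4y+\frac{x^2y^2(1-xy)}{(1+y)(1+xy)(1+y^2)}&\frac{OO''}{EE''}\\
\mathrm{XI}&q^{n^2}\frac{O_n^2O'_n}{E'^3_n}&1-x^2y&O'^2/E'^2\\
\mathrm{XII}&q^{5n^2}\frac{O_n^2O'^3_n}{E'_nE'^2_{2n}}&1-x^4y+\frac{x^2y(1-y)(1-y+y^2)}{(1+y^2)^2}&O'^2/E'^2\\
\mathrm{XIII}&q^{4n^2}\frac{O_n^{16}E_{4n}}{E_{2n}^{10}}&\frac{(1-x^2)(1-x^2y)H(x^2)}{(1+y)(1+x^2)}+\frac{x^2(1-x^2y^2)(1-y^3)H(y^2)}{(1+y)^9}&O^8/E^8\\
\mathrm{XIV}&(-1)^nq^{n^2}\frac{O_n^{10}O_{2n}E_{3n}}{E_n^5E_{2n}^5}&\frac{J}{(1+y)(1+x+x^2)}+\frac{x(1-xy)(1-xy^2)(1-y)(1-y^3)}{(1+y)^5}&O^8/E^8\\
\mathrm{XV}&q^{2n^2}\frac{O_n^2O_{2n}^2O''^2_nE''_{2n}}{E_{2n}E_{4n}E''^4_n}&\frac{y(1-x^3y)(1-x^3)(1-x^4)}{(y-x^3)(1+x^3)}-\frac{x^2(x-y^3)(1-y)(1-x^3y^3)}{(y-x^3)(1+y)(1+xy)(1+y^2)}&\bigl(\frac{OO''}{EE''}\bigr)^2\\
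\mathrm{XVI}&q^{2n^2}\frac{O_n^2O_{2n}}{E_{2n}E''^2_n}&1-x^3y&\frac{OO''}{EE''}\\
\mathrm{XVII}&q^{2n^2}\frac{O_n^8E'_{2n}}{E_{2n}^2E'^6_n}&\frac{(1-x^2y)H(x^2)}{(1+y)(1+x^2)}&\frac{O^4}{E^2E'^4}\\
\mathrm{XVIII}&\multicolumn{3}{l}{\text{formula \eqref{gour} with $q$ replaced by $q^3$, at $(a,w,z)=(1,1,q^2)$}}\\
\mathrm{XIX}&q^{2n}\frac{O_n^4}{E_n^2E_{2n}}&1-x+\frac{1-y}{1+y}&\omega(q)\,O^4/E^3\\
\mathrm{XX}&q^{2n}\frac{O_n^6E_{3n}}{E_n^3E_{2n}^3}&\frac{(1-x)(1-x^2)}{1+x+x^2}+\frac{(1-x)(1-y)}{1+y}+\frac{(1-xy^2)(1-y)}{(1+y)^3}&\omega(q)\,O^6/E^5\\
\mathrm{XXI}&q^{2n}\frac{O_n^6}{E_{2n}^3}&1-x^2+\frac{1-y}{1+y}+\frac{1-y}{(1+y)^3}&\frac{O^4}{E^4}\sum\limits_{k\in\mathbb Z}\frac{(-1)^kq^{k^2}}{q^{2k}-q}
\end{array}
\]}

Each identity is proved below with its free parameters, where $b,c,d,e$ are those of \cite{Au2}. The parameter formulas printed there for I, VIII and IX appear to have slips in their hypergeometric terms; the terms we prove are those given by \eqref{VB}. For XIII--XV, XVIII and XX the extensions are announced in \cite{Au2} but not printed. Ours have $5,5,3,3$ and $4$ parameters, respectively.

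\subsection{Five examples from the general case}

\ex{Examples XVII and XVIII}
Take $p=q^4$, $t=(q,q^3,qa,q^3a)$ and $s=(az,a/z)$, and alternate the blocks $[1,1][3,2]$ and $[2,1][4,2]$. The period $(1,1,1,1;2,2)$ is admissible. After $n$ blocks, the $T_i$ to be raised are $y,ay$, the other two are $q^2y,q^2ay$, and the $S_j$ are $hz^{\pm1}$. Interlacing symbols in base $q^4$ merge into symbols in base $q^2$, and we get
\[
V_n=a^nq^{2n^2}\frac{(qw^\pm,qz^\pm,qaw^\pm,qaz^\pm;q^2)_n(q^4a^2;q^4)_{2n}}{(q^4,q^4a^2,q^4aw^\pm z^\pm;q^4)_n(q^2a,q^4a;q^2)_{2n}} .
\]
In \eqref{Q} we have $\tau=q^2h$, $\sigma=h^2$, $\beta=hZ$ and $\gamma=h\alpha$. Hence $Q=(1-h)P_n$, and the factor of the block is $P_n/(1+h)$. Theorem \ref{path}(a), divided by $1-q^2a$, is now \eqref{gour}.

Au's parameters are $(a,w,z)=(q^{b+c+2d},q^{b-d},q^{c-d})$. At $a=w=1$,
\[
P_n=(1-y)(1-x^2y)\bigl[H(x^2)-2(Z-2)x^2y\bigr],
\]
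which gives rows XVII and XVIII.

\ex{Examples XIII--XV}
Use Theorem \ref{path}(a) with $w=s_1=s_2=1$. The first weight is then indeterminate. If we approach this point by (S1) with $\varepsilon\to1$, that weight tends to $0$, because $L(S_2)/(1-S_1S_2)$ does. The formulas below give it the same value at $x=1$.

For XIII take $p=q^2$ and $t_i=q$, and repeat $[1,1][2,2][3,1][4,2]$. Both double steps have
\[
(\tau,\sigma,\alpha,\beta,\gamma)=(y^2,S^2,2y,2S,2yS),\qquad Q=(1-y)(1-S)(1-yS)H(S),
\]
first with $S=x^2$ and then with $S=y^2$. The factors multiplying $Q$ in the numerator of \eqref{Q} are $1-x^2$ and $1-q^2y^2$. The first double step multiplies $V$ by $x^2(1-x^2y^2)(1+y^2)/\bigl((1+y)^8(1-q^2y^2)\bigr)$. This gives the two terms of $R$, and $V_n=c_n$.

For XIV keep these parameters and repeat $[1,1][2,2][3,1]$, for which $\delta=\frac12$. Here $T=(y,y,y,q)$ and $S=(x^2,x)$. The double step has $\sigma=x^3$, $\beta=x+x^2$, $\gamma=y\beta$ and $Q=(1-y)J$. The third step gives the second term of $R$, and again $V_n=c_n$. Leaving $t_1,t_3,s_1,s_2,w$ free gives the five-parameter forms of XIII and XIV.

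For XV take $p=q^6$ and $t=(q,q^3,q^5,q^3)$, so that $t_1t_3=p$. Use the blocks $[i,1][4,2]$ with $i=1,2,3,1,\dots$; the period is $(1,1,1,3;3,3)$. The $T_i$ to be raised are $y,y^3$, the others are $q^2y,q^4y$, and $S_1=S_2=x^3$. Then \eqref{two} equals $(1-y^2)(1-x^2y^2)R$, while
\[
V_n=\frac{(1-q^2)^2\,c_n}{(1-y^2)(1-x^2y^2)},\qquad \Pi_a=(1-q^2)^2\Bigl(\frac{OO''}{EE''}\Bigr)^2 .
\]
Leaving $s_1,s_2,w$ free, with $t_4=q^3s_1s_2$, gives the three-parameter form.

\subsection{Thirteen examples from the limiting case}
Each row of the next table is the identity $\sum_nV_nR_i=\Pi$, with $V$, $\Pi$ and $R_i$ from \eqref{VB}--\eqref{blocks}. The column ``period'' gives the displacement of $(n_1,n_2,n_3;m)$, and each of these is admissible. We put $g=(b+c)/2$.

{\small
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c|l|l|l|c}
&p&\text{block}&\text{period}&t_1,\ t_2,\ t_3&s&w&\Pi\\\hline
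\mathrm{II}&q^2&R_1&(1,1,0;1)&sq^{1+b-c},\ sq^{1-c},\ 0&q^{(b+d)/2}&s&\Pi_b\\
\mathrm{VI}&q^4&R_1&(1,1,0;1)&sq^{2+2b},\ sq^{1+2c},\ sq^{1+2d}&q^{e+1/2}&s&\Pi_b\\
\mathrm{VII}&q^2&R_1&(1,1,0;1)&q^{1-g},\ q^{1+g},\ q^{1+e+g}&q^{d+e+g}&q^{(b-c)/2}&\Pi_a\\
\mathrm{V}&q^2&R_2&(1,0,1;2)&sq^{1-b},\ sq^{1+b-c},\ 0&q^{(c+d)/2}&s&\Pi_b\\
\mathrm{IX}&q^2&R_2&(1,0,1;2)&q^{1-g},\ q^{1+g},\ q^{1+e+g}&q^{d+e+g}&q^{(b-c)/2}&\Pi_a\\
\mathrm{III}&q^2&R_3&(1,1,1;2)&q^{1+b-c/2},\ q^{1-b+c/2},\ 0&q^{d+c/2}&q^{c/2}&\Pi_a\\
\mathrm{VIII}&q^2&R_3&(1,1,1;2)&q^{1-g},\ q^{1+g},\ q^{1+e+g}&q^{d+e+g}&q^{(b-c)/2}&\Pi_a\\\hline
\mathrm{IV}&q^4&R_0&(1,1,0;2)&q,\ q^3,\ 0&q^{b+2c}&q^b&\Pi_a\\
\mathrm{XI}&q^4&R_0&(1,1,0;2)&q,\ q^3,\ q^{2-2b+c}&q^{c+2d}&q^c&\Pi_a\\
\mathrm{I}&q^4&R_2&(1,1,2;4)&q,\ q^3,\ 0&q^{b+c}&q^{b-c}&\Pi_a\\
\mathrm{XII}&q^4&R_2&(1,1,2;4)&q,\ q^3,\ q^{2-2b+c}&q^{c+2d}&q^c&\Pi_a\\
\mathrm{XVI}&q^6&R_0&(1,1,1;3)&q^{1+b+c},\ q^2t_1,\ q^4t_1&q^{3c}&s&\Pi_b\\
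\mathrm{X}&q^6&R_1&(2,2,2;3)&q,\ q^3,\ q^5&q^{b+c}&q^b&\Pi_a
\end{array}
\]}

In X the pair with product $p$ is $t_1,t_3$, so $t_2$ and $t_3$ are interchanged in $\Pi_a$.

In the upper seven rows the block is simply repeated, and $V_n$ is \eqref{VB} at $n$ times the period. In the lower six, $T_1,T_2$ (for $p=q^4$) or $T_1,T_2,T_3$ (for $p=q^6$) form a progression of ratio $q^2$. After each block we renumber them cyclically to restore this order, so a period consists of two or three blocks. After $n$ blocks, $(T_1,T_2,T_3;S)$ and $V_n$ are as follows.
{\small
\begin{align*}
&\text{IV, XI:}&&(y,q^2y,t_3;sx^2),&&t_3^nq^{n^2-2n}\frac{(q^4s/t_3;q^4)_n(qw^\pm,qs;q^2)_n}{(q^4,q^4sw^\pm;q^4)_n(qt_3;q^2)_n};\\
&\text{I, XII:}&&(y,q^2y,t_3x^2;sx^4),&&t_3^nq^{5n^2-2n}\frac{(q^4s/t_3,t_3w^\pm;q^4)_n(qw^\pm;q^2)_n(qs;q^2)_{3n}}{(q^4;q^4)_n(q^4sw^\pm;q^4)_{2n}(qt_3;q^2)_{3n}};\\
&\text{XVI:}&&(t_1x,t_2x,t_3x;sx^3),&&t_1^{2n}q^{2n^2-2n}\frac{(t_1w^\pm;q^2)_n(q^2s/t_1;q^2)_{2n}}{(q^6sw^\pm;q^6)_n(q^2t_1^2;q^2)_{2n}};\\
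&\text{X:}&&(qx^2,q^3x^2,q^5x^2;sx^3),&&(-s)^nq^{5n^2}\frac{(q^3/s;q^6)_n(qs;q^2)_n(qw^\pm;q^2)_{2n}}{(q^6sw^\pm;q^6)_n(q^4;q^2)_{4n}}.
\end{align*}}

At $b=c=d=e=0$ we obtain the rows of the first table. In eight cases $V_n=c_n$ and $R_i=R$. In VI, X, XI, XII and XVI the quotient $V_n/c_n$ is, respectively,
\[
\frac{1-q}{1-xy},\qquad\frac{1-q^2}{1-x^2y^2},\qquad\frac{1-q}{1-y},\qquad\frac{1-q}{1-x^2y},\qquad\frac{1-q^2}{1-y^2}.
\]
There $R$ is $R_i$ divided by the denominator, and the numerator cancels against $\Pi$.

\subsection{The three mock modular examples}
Let $p=t_1t_2=q^2$ and use only the moves $\A_i$, so that $m=0$. Put $\kappa=1/s$ and divide all weights by $-\kappa L(s)$. With $\{i,k,l\}=\{1,2,3\}$, the weight of $\A_i$ becomes
\[
V\,\frac{T_i(1-T_kT_l/p)}{1-\kappa T_i},\qquad
V=\frac{(\kappa t_3)_\nu}{(p)_{n_1+n_2}(t_1t_3)_{n_1+n_3}(t_2t_3)_{n_2+n_3}}\prod_{j\le3}\frac{(t_jw^\pm)_{n_j}}{(\kappa t_j)_{n_j}} .
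\]
These paths are not admissible, but Proposition \ref{newton} still applies: a partial sum depends only on its endpoint. By continuity this includes $\kappa=0$.

Repeat either $\A_1\A_3$ or $\A_1\A_2\A_3$. After $N$ blocks, $(n_1,n_2,n_3)$ is $(N,0,N)$ or $(N,N,N)$. Both points can also be reached from $(N,-N,N)$ by moves $\A_2$ alone. Letting $N\to\infty$ along that route, we find the total weight
\begin{equation}\label{mock}
\frac{t_2\,(t_1w^\pm,t_3w^\pm)_\infty}{(\kappa t_1,p,t_1t_3,t_2t_3)_\infty}\sum_k\frac{p^k(t_2w^\pm)_k}{(\kappa t_2)_{k+1}},
\end{equation}
where $k<0$ for the first path and $k\in\mathbb Z$ for the second. Dominated convergence applies because this sum converges absolutely and all the other symbols have nonnegative length.

\ex{Example XIX}
Take the first path with $\kappa=0$. For $t_i=q$ and $w=1$, the block has weight $qc_nR$. Since $O_{-k}=(-1)^kq^{k^2}/O_k$, the sum in \eqref{mock} is $\omega(q)$, which proves XIX.

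We can also reach $(N,0,N)$ by $N$ moves $\A_3$, all of weight zero, followed by $N$ moves $\A_1$. So for general parameters the total weight is
\begin{equation}\label{route}
\frac{t_1(t_3w^\pm)_\infty}{(t_1t_3,t_2t_3)_\infty}\sum_{k\ge0}\frac{p^k(t_1w^\pm)_k}{(p)_k}.
\end{equation}
Au's extension is the case $(t_1,t_3,w)=(q^{1+b-c/2},q^{1+d+c/2},q^{c/2})$. His right-hand side results from Heine's transformation \cite[(1.4.1)]{GR}, in the form
\[
\sum_{k\ge0}\frac{p^k(A,B)_k}{(p)_k}=\frac{(A,B)_\infty}{(p)_\infty}\sum_{k\ge0}\frac{B^k}{(A)_{k+1}},\qquad|B|<1 .
\]

\ex{Example XX}
For the second path, \eqref{mock} is an identity in the four parameters $t_1,t_3,w,\kappa$. At $t_i=q$, $w=1$ and $\kappa=\rho/q$, the block has weight
\begin{equation}\label{rho}
\frac{y\,(\rho)_{3n}O_n^6}{(\rho)_n^3E_{2n}^3}\biggl[\frac{1-x^2}{1-\rho x}+\frac{(1-\rho x^3)(1-y)}{(1-\rho x)^2(1+y)}+\frac{(1-\rho x^3)(1-\rho xy^2)(1-y)}{(1-\rho x)^3(1+y)^3}\biggr].
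\end{equation}
Multiply by $(1-\rho)^2/q$ and let $\rho\to1$; both series then converge uniformly near $\rho=1$. The term \eqref{rho} tends to $c_nR$, and \eqref{mock} tends to $O^4E^{-4}\sum_{k\ge0}p^kO_k^2/E_k$. By \eqref{route}, this is $O^2/E^2$ times the sum in XIX, as claimed.

\ex{Example XXI}
Take the second path with $\kappa=0$. Ramanujan's formula \cite[Entry 3.4.7]{AB}, written bilaterally as in \cite[\S2]{Mor}, states that for generic $A,B$
\[
\sum_{k\in\mathbb Z}p^k(A,B)_k=\frac{(A)_\infty}{(p,p/B)_\infty}\sum_{k\in\mathbb Z}\frac{(-B)^{-k}p^{k(k+1)/2}}{p^k-A}.
\]
Apply it to \eqref{mock} with $A=t_2w$ and $B=t_2/w$. The choice $(t_1,t_3,w)=(q^{1+b+d},q^{1+b-c-d},q^b)$ gives Au's extension. At $b=c=d=0$, the block weight is \eqref{rho} with $\rho=0$, and division by $q$ gives XXI. This completes the proof of Theorem \ref{main}. \qed

\end{document}
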